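\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sn}[2]{\|#2\|_{S_{#1}}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{The growth of quasi-Ramsey numbers across the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for any graph $G$ on $k^{2\nu^2+1+o(1)}$ vertices, $G$ or its complement has an induced subgraph on exactly $k$ vertices with minimum degree at least $\frac12(k-1)+\nu\sqrt{(k-1)\ln k}$. Random graphs show that the exponent must be at least $\nu^2+1$. The earlier bound of Kang, Pach, Patel and Regts had exponent greater than $10^6\nu^2+4/3$ and did not prescribe the order of the subgraph.

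We also prove that the number of vertices needed to force minimum degree $\frac12(k-1)$ is $\Theta(k\ln k)$. These results answer questions of Erd\H{o}s and Pach and of Kang, Long, Patel and Regts.
\end{abstract}

\section{Introduction}

Ramsey's theorem guarantees a clique or a coclique of order $k$ in every graph whose order is a large enough exponential in $k$. Erd\H{o}s and Pach~\cite{EP} asked how many vertices are needed if one settles for a degree condition. Call a vertex subset of a graph $G$ {\em $t$-homogeneous} if it induces a subgraph of minimum degree at least $t$ in $G$ or in the complement $\overline G$. The {\em fixed quasi-Ramsey number} $R^*_t(k)$ is the least $n$ such that every $n$-vertex graph has a $t$-homogeneous set of order $k$. For a function $f$, the {\em variable quasi-Ramsey number} $R_f(k)$ is the least $n$ such that every $n$-vertex graph has an $f(\ell)$-homogeneous set of some order $\ell\ge k$. Thus $R_f(k)\le R^*_{f(k)}(k)$. Both numbers pass from linear to exponential growth as the required degree crosses half the order of the set, and this transition is our subject.

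\subsection{The variable quasi-Ramsey problem}

Write $f_\nu(\ell)=\frac12(\ell-1)+\nu\sqrt{(\ell-1)\ln\ell}$. Kang, Pach, Patel and Regts identified this as the scale on which polynomial growth ends.

\begin{theorem}[\cite{KPPR}]\label{thm:old}
Fix $\nu\ge0$ and $c>4/3$. Then $R_{f_\nu}(k)=\Omega(k^{\nu^2+1})$, and $R_{f_\nu}(k)\le k^{c10^6\nu^2+4/3}$ for large enough $k$.
\end{theorem}

Kang, Patel and Regts~\cite{KPR} extended this to more colours and to hypergraphs; for graphs their exponent is again of the form $C\nu^2+4/3$. Our main result brings the coefficient of $\nu^2$ down to $2$ and the constant term down to its optimal value $1$. It also allows $\nu$ to grow, and it produces a set of order exactly $k$.

\begin{theorem}\label{thm:main}
Fix $\eta>0$, let $k$ be large enough, and let $0\le\nu\le k^{1/300}$. Every graph with at least $k^{(1+\eta)(2\nu^2+1)}$ vertices has an $f_\nu(k)$-homogeneous set of order exactly $k$. In particular, for fixed $\nu$,
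\[
\Omega(k^{\nu^2+1})\le R_{f_\nu}(k)\le R^*_{f_\nu(k)}(k)\le k^{2\nu^2+1+o(1)}.
\]
\end{theorem}

\subsection{The fixed quasi-Ramsey problem}

For the fixed problem, the best earlier bounds that we know of are the following.

\begin{theorem}[\cite{EP,KLPR}]\label{thm:oldfixed}
There are constants $c,C>0$ such that, for large enough $k$ and $0\le t-\frac12(k-1)\le c\sqrt{k/\ln k}$, we have $ck\ln k/\ln\ln k\le R^*_t(k)\le Ck\ln k$.
\end{theorem}

The lower bound is due to Erd\H{o}s and Pach, who asked whether the factor $\ln\ln k$ can be removed. The upper bound is due to Kang, Long, Patel and Regts, who repeated that question and asked where polynomial growth of $R^*_t(k)$ ends. Our second result answers both questions. It has weaker constants than Theorem~\ref{thm:main}, but covers the whole transition.

\begin{theorem}\label{thm:range}
There are constants $c,C>0$ such that the following holds for large enough $k$ and all $\eps\in[-\frac14,\frac12]$. Let $f(\ell)=(\frac12+\eps)(\ell-1)$ and $t=f(k)$.
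\begin{enumerate}
\item If $\eps\ge0$, then $ck(\ln k+e^{\eps^2k})\le R_f(k)\le R^*_t(k)\le Ck(\ln k+e^{C\eps^2k})$.
\item If $\eps<0$ and $m=\min\{k,1/|\eps|\}$, then $ck\ln m\le R_f(k)\le R^*_t(k)\le Ck\ln m$.
\end{enumerate}
\end{theorem}

\subsection{Thresholds and bound comparisons}

Taking $\eps=0$ gives $R^*_{(k-1)/2}(k)=\Theta(k\ln k)$. This remains the order of magnitude until the excess $t-\frac12(k-1)$ reaches order $\sqrt{k\ln\ln k}$. Growth is polynomial precisely when the excess is at most $O(\sqrt{k\ln k})$, so the fixed and variable problems have the same threshold.\footnote{A concluding remark in the arXiv version of~\cite{KLPR} asserts superpolynomial growth already for excess $\omega(\sqrt{k\ln\ln k})$. The proposition quoted there gives only growth faster than every $k(\ln k)^c$.} Part~(a) also gives a form of the upper bound in Theorem~\ref{thm:old} for every $\nu=\nu(k)$ with $f_\nu(k)\le k-1$. Part~(b) determines the linear regime up to a factor independent of $\eps$. Both points were raised in the last section of~\cite{KPPR}.

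We do not determine the exact exponent in Theorem~\ref{thm:main}: a factor of $2$ remains in the coefficient of $\nu^2$.

\subsection{Further related work}

Several ingredients come from elsewhere. Lemma~\ref{lem:thin} iterates a thinning step from~\cite{KLPR}. Lemma~\ref{lem:clean} is a variant of the deletion arguments in~\cite{EP,KLPR}; see also the use of a theorem of Thomason in~\cite{FMV}. Our construction is that of Erd\H{o}s and Pach with different weights. The random process behind Theorem~\ref{thm:main} is modelled on Eldan's stochastic localisation, in the linear-tilt form of Chen and Eldan~\cite{CE}. To prepare the graph for it we use Grothendieck's theorem, Maurey's empirical method, and an energy increment in the style of Duke, Lefmann and R\"odl~\cite{DLR}.

\paragraph{Notation.}
For $G=(V,E)$, let $A_{xy}$ be $1$ if $xy\in E$, $0$ if $x=y$, and $-1$ otherwise. For $g,h:V\to\mathbb R$ put
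\[
A(g,h)=\sum_{x,y}A_{xy}g(x)h(y),\qquad \|g\|_*=\max\Big\{\sum_x|g(x)|,\ k\max_x|g(x)|\Big\}.
\]
Sets and vertices are identified with their indicator functions. A set $S$ is {\em $a$-biased} if there is a sign $\sigma$ such that $\sigma A(x,S)\ge a(|S|-1)$ for all $x\in S$. Equivalently, $S$ is $\frac12(1+a)(|S|-1)$-homogeneous.

\paragraph{Structure of the paper.}
Section~\ref{sec:disc} contains two general reductions and the upper bounds in Theorem~\ref{thm:range}. Section~\ref{sec:main} is devoted to Theorem~\ref{thm:main}. The lower bounds are in Section~\ref{sec:weighted}, and open problems in Section~\ref{sec:end}.

\section{Upper bounds using thinning and discrepancy}\label{sec:disc}

We first show that prescribing the order of a biased set costs very little.

\begin{lemma}\label{lem:thin}
There is a constant $C_0\ge1$ such that, for $k\ge2$, every $a$-biased set of order at least $k$ contains an $(a-C_0/\sqrt k)$-biased set of order $k$.
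\end{lemma}

\begin{proof}
We use the following consequence of~\cite{Spe,LSV}, recorded in~\cite{KLPR}. Given $p\in[0,1]$ and $m$ subsets $Z_i$ of an $m$-element set, there is a subset $Y$ with $\big||Z_i\cap Y|-p|Z_i|\big|\le6\sqrt m$ for all $i$.

Let $|S|=\ell$ and let $\ell'\ge2$ be an integer with $\ell/2\le\ell'\le\ell$. Add a dummy element and apply this result, with $p=\ell'/\ell$, to $S$ and the $\ell$ neighbourhoods in $G[S]$. By adding or deleting $O(\sqrt\ell)$ vertices we turn $Y\cap S$ into a set $S'\subseteq S$ of order $\ell'$ with $A(x,S')=pA(x,S)+O(\sqrt\ell)$ for all $x\in S'$. So passing from $S$ to $S'$ lowers the bias by $O(1/\sqrt{\ell'})$. Now pass successively to the orders $2^jk,2^{j-1}k,\dots,k$, where $2^jk\le\ell<2^{j+1}k$. The losses sum to $O(1/\sqrt k)$.
\end{proof}

Next, a graph without large biased sets has small discrepancy outside a small set.

\begin{lemma}\label{lem:clean}
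Let $0<\alpha\le1$ and $K=6000$. If $G$ has no $\alpha$-biased set of order at least $k$, then there is $U\subseteq V$ with $|V\setminus U|\le22k\lceil\log_2(1/\alpha)\rceil$ such that $|A(g,h)|\le K\alpha\|g\|_*\|h\|_*$ for all $g,h$ supported on $U$.
\end{lemma}

\begin{proof}
For $U\subseteq V$ let $\Delta=\Delta(U)$ be the maximum of $|A(X,X)|$ over $X\subseteq U$ with $|X|\le k$. Suppose that there is no $a$-biased set of order at least $k$, where $a$ may have either sign. Given a sign $\sigma$ and $X\subseteq U$, we can repeatedly delete a vertex with $\sigma A(x,X)<a(|X|-1)$ until $k$ vertices remain. Hence
\begin{equation}\label{eq:peel}
|A(X,X)|\le\Delta+a\big(|X|(|X|-1)-k(k-1)\big)\qquad\text{if }|X|\ge k.
\end{equation}
In our case, $|A(X,X)|\le\Delta+\alpha|X|^2$ for every $X\subseteq U$.

Suppose that $X_1,\dots,X_{12}\subseteq U$ are disjoint sets of order at most $k$ with $\sigma A(X_i,X_i)>\Delta/2$ for a common sign $\sigma$. Let $X$ be their union, and let $X'$ be the union of a uniformly random subfamily. Then
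\[
6\Delta<\sigma\sum_iA(X_i,X_i)=\sigma\big(4\,\Exp A(X',X')-A(X,X)\big)\le5(\Delta+144\alpha k^2),
\]
so $\Delta<720\alpha k^2$. Thus, as long as $\Delta\ge720\alpha k^2$, a maximal disjoint family of sets of order at most $k$ with $|A(X,X)|>\Delta/2$ has at most $22$ members. Deleting them at least halves $\Delta$. Since $\Delta(V)\le k^2$, we reach $\Delta\le720\alpha k^2$ within $\lceil\log_2(1/\alpha)\rceil$ rounds.

Now the identity
\[
2A(X,Y)=A(X\cup Y,X\cup Y)+A(X\cap Y,X\cap Y)-A(X\setminus Y,X\setminus Y)-A(Y\setminus X,Y\setminus X)
\]
gives $|A(X,Y)|\le1500\alpha k^2$ for $X,Y\subseteq U$ of order at most $k$. Every $g\ge0$ with $\|g\|_*\le k$ is a convex combination of such sets. Splitting $g$ and $h$ into positive and negative parts completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:range}]
Let $G$ have no $2\eps$-biased set of order $k$.

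(a) By Lemma~\ref{lem:thin}, we may apply Lemma~\ref{lem:clean} with $\alpha=\min\{1,2\eps+C_0/\sqrt k\}$, and then $|V\setminus U|=O(k\ln k)$. We may assume $|U|\ge k$, and $|U|<4^k$ since $G$ has no clique or coclique of order $k$. Erd\H{o}s and Spencer~\cite[Theorem~7.1]{ES} showed that, for large $n$ and $\frac12\log_2n<k\le n$, every $n$-vertex graph has a set $S$ with $|S|\le k$ and $\frac14|A(S,S)|\ge10^{-3}k^{3/2}\sqrt{\ln(5n/k)}$. Applied to $G[U]$, this gives $\ln(5|U|/k)=O(\alpha^2k)=O(\eps^2k+1)$.

(b) If $|\eps|\le C_0/\sqrt k$, use (a) with $\eps=0$. Otherwise Lemma~\ref{lem:thin} shows that $G$ has no $\eps$-biased set of order at least $k$. Apply Lemma~\ref{lem:clean} with $\alpha=|\eps|$. If $|U|\ge k$, then~\eqref{eq:peel} with $a=-\alpha$ and $X=U$ yields $|U|(|U|-1)\le(K+1)k^2$. Hence $|V|=O(k\ln(1/|\eps|))$.
\end{proof}

\section{An upper bound using random reweighting}\label{sec:main}

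We deduce Theorem~\ref{thm:main} from the following statement.

\begin{proposition}\label{prop:main}
Fix $0<\eta<1/10$, let $k$ be large enough, and let $\eta\ln k\le L\le k^{1/100}$. Put $N=\lceil(1+\eta)k\rceil$ and $b=\sqrt{2L/N}$. Then every graph on $n=\lceil ke^{(1+6\eta)L}\rceil$ vertices has a $(1-2\eta)b$-biased set of order at least $k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=(\eta+2\nu^2(1-3\eta)^{-2})\ln k$. Since $L\to\infty$, for large $k$ we have
\[
(1-2\eta)b-C_0/\sqrt k\ge(1-3\eta)\sqrt{2L/(k-1)}\ge2\nu\sqrt{\ln k/(k-1)}.
\]
Proposition~\ref{prop:main} and Lemma~\ref{lem:thin} give the required set, and $n=k^{(1+O(\eta))(2\nu^2+1)}$. Now rescale $\eta$. The lower bound is that of Theorem~\ref{thm:old}.
\end{proof}

Here is the idea behind the proposition. We sample $N$ vertices in turn, and after sampling $x$ we multiply the probability of each vertex $y$ by about $1+bA_{xy}$. Each step uses about $b^2/2$ of the available entropy, for a total of $L$. The difficulty is that the weighted edge density drifts by an amount comparable to $b$. We show that the drift is governed by a signed triangle density that hardly changes, so that whatever $G$ loses, $\overline G$ gains.

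For the rest of the section, suppose that $G$ is a counterexample to Proposition~\ref{prop:main}. Implied constants depend only on $\eta$. Put $M=e^{\eta L}$. Note that $\ln n=O(L)$, that $bL^{40}\to0$, and that $M$ exceeds any fixed power of $L$. By Lemma~\ref{lem:clean} there is a set $U$ with $|U|\ge n/2$ such that
\begin{equation}\label{eq:P}
|A(g,h)|\le Kb\|g\|_*\|h\|_*\qquad\text{for all $g,h$ supported on $U$.}
\end{equation}
Call a probability measure $\mu$ on $U$ {\em flat} if $\max_x\mu(x)\le1/(Mk)$.

\subsection{The spectrum under a flat measure}

Given measures $\mu,\mu'$, a kernel $H$ acts from $L^2(\mu')$ to $L^2(\mu)$ by $(Hh)(x)=\sum_yH(x,y)h(y)\mu'(y)$, and products of kernels are products of operators. We write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$, and $\Sn pH$ for the $\ell_p$ norm of the singular values of $H$. We use H\"older's inequality for these norms, the formula $\Sn2H^2=\sum_{x,y}\mu(x)\mu'(y)H(x,y)^2$, and, when $\mu=\mu'$, the bound
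\begin{equation}\label{eq:diag}
\sum_y\mu(y)|H(y,y)|\le\Sn1H.
\end{equation}

We also need Grothendieck's theorem (see~\cite[Section~2]{Pis}). If a real bilinear form satisfies $|\Gamma(g,h)|\le\kappa$ whenever $|g|,|h|\le1$ pointwise, then there are probability vectors $p,q$ such that $|\Gamma(g,h)|\le2\kappa\|g\|_{L^2(p)}\|h\|_{L^2(q)}$ for all $g,h$. In particular, $|\sum\Gamma_{xy}\langle v_x,v'_y\rangle|\le2\kappa$ for vectors $v_x,v'_y$ of length at most $1$.

\begin{lemma}\label{lem:S4}
For any measures $\mu,\mu'$ on $U$, the operator $A:L^2(\mu')\to L^2(\mu)$ satisfies $\Sn4A^2\le2Kb\|\mu\|_*\|\mu'\|_*$.
\end{lemma}

\begin{proof}
Let $\kappa=Kb\|\mu\|_*\|\mu'\|_*$. By~\eqref{eq:P} and Grothendieck's theorem, $A=\varphi H\psi$, where $\op H\le2\kappa$ and $\varphi,\psi$ denote multiplication by functions with $\|\varphi\|_\mu=\|\psi\|_{\mu'}=1$. As $|A_{xy}|\le1$, we have $\Sn2{\psi A^*\varphi}\le1$. Hence $\Sn4A^4=\tr\big((H\psi A^*\varphi)^2\big)\le4\kappa^2$.
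\end{proof}

A flat measure can be reweighted considerably before~\eqref{eq:P} weakens. This gains a factor of $L$.

\begin{lemma}\label{lem:spec}
If $\mu$ is flat, then on $L^2(\mu)$ we can write $A=A'+A''$ with $\op{A'}=O(b/L)$ and $\Sn4{A''}^2=O(b/L^2)$. Moreover, $\Sn4A^2$ and $\Sn3A^3$ are $O(b/L)$.
\end{lemma}

\begin{proof}
We claim that if $A$ has $r$ orthonormal eigenfunctions $\phi_1,\dots,\phi_r$ with eigenvalues at least $\lambda>0$, and $r\lambda^4\ge b^2L^{-6}$, then $\lambda\le C_1b/L$ for a constant $C_1$. The same then holds for $-A$. Granting this, let $A''$ be the part of $A$ with eigenvalues of modulus greater than $C_1b/L$. Then $\Sn4{A''}^4\le2\sum_{r\le n}b^2L^{-6}/r=O(b^2L^{-5})$. The last assertion follows from $\Sn2A\le1$, which gives $\Sn4{A'}^2\le\op{A'}$ and $\Sn3A^3\le\Sn4A^2$.

To prove the claim, let $y,z$ be independent with law $\mu$, and put $\Phi=r^{-1/2}(\phi_1,\dots,\phi_r)$. Then $\Exp|\Phi(y)|^2=1$ and $\Exp\langle\Phi(y),\Phi(z)\rangle^2=1/r$. The set $F=\{|\Phi|>L^2\}$ has $\mu(F)\le L^{-4}$, so $\Sn4{A1_F}^2=O(bL^{-4})$ by Lemma~\ref{lem:S4}. Let $\Psi=\Phi1_{F^c}$, and let $\Pi$ be the projection onto the span of the $\phi_i$. Then
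\[
J:=\Exp A_{yz}\langle\Psi(y),\Psi(z)\rangle=\frac1r\tr(\Pi1_{F^c}A1_{F^c})\ge\lambda-2r^{-1/4}\Sn4{A1_F}\ge\lambda/2.
\]
Write $\Psi=\omega v$ with $\omega=\max\{1,|\Psi|\}$, so that $|v|\le1$, $\omega\le L^2$ and $\|\omega\mu\|_*\le2$. By~\eqref{eq:P} and Grothendieck's theorem, $J=O(b)$. Therefore $\lambda=O(b)$, which implies
\[
1/r=O(b^2L^6)\qquad\text{and}\qquad1/(r\lambda^2)=O(L^6).
\]

Let $\rho=\langle v(y),v(z)\rangle$, and let $\pi$ be the probability that $|\rho|>1/L$. By Markov's inequality, $\pi\le L^2/r=O(b^2L^8)$. We also have $\pi\le1/M$. Indeed, for fixed $z\notin F$ we can write $\langle\Phi(\cdot),\Phi(z)\rangle=Ah$ with $\|h\|_\mu^2\le|\Phi(z)|^2/(r\lambda^2)=O(L^{10})$. The part of $h$ where $|h|>L^{12}$ contributes $O(L^{-2})$ to each value of $Ah$. The remaining part $h'$ has $\|h'\mu\|_*=O(L^5)$, so by~\eqref{eq:P} the average of $|Ah'|$ over any $k$ vertices is $O(bL^5)=o(1/L)$. Thus fewer than $k$ vertices $y$ have $|\rho|>1/L$, as required.

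Choose a constant $m\ge1$ with $n^{1/m}\le M$, and put $\theta=\eta L/(5m)$. Our two bounds give $\pi=O(b^{3/2}L^6M^{-1/4})$, whence
\begin{equation}\label{eq:taylor}
\Exp\,\omega(y)\omega(z)\,|e^{\theta\rho}-1-\theta\rho|\le\theta^2/r+L^4e^\theta\pi=o(b).
\end{equation}
Let $\xi$ be a standard Gaussian vector in $\mathbb R^r$, and define
\[
g(x)=\mu(x)\omega(x)\exp\big(\sqrt\theta\langle\xi,v(x)\rangle-\theta|v(x)|^2/2\big).
\]
Then $\Exp_\xi\,g(y)g(z)=\mu(y)\mu(z)\omega(y)\omega(z)e^{\theta\rho}$. By~\eqref{eq:taylor},
\[
\Exp_\xi A(g,g)=A(\omega\mu,\omega\mu)+\theta J+o(b),\qquad\Exp_\xi\Big(\sum_xg(x)\Big)^2\le4+\frac\theta{\sqrt r}+o(b)=O(1).
\]
Bounding a maximum by an $\ell_m$ norm, we also have $\Exp_\xi(k\max g)^2\le L^4M^{-2}(ne^{2\theta m^2})^{1/m}\le1$. So $\Exp_\xi\|g\|_*^2=O(1)$, and~\eqref{eq:P} gives $\theta J=O(b)$. This proves the claim.
\end{proof}

\subsection{The initial measure}

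We first pass to a subset in which small sets have very small discrepancy. This will let us delete a few vertices of low degree at the end.

\begin{lemma}\label{lem:sample}
There is $W\subseteq U$ with $|W|\ge n/(4M^2)$ such that $|A(X,Y)|=O(m^{3/2}\sqrt L)$ whenever $k/M\le m\le k$ and $X,Y\subseteq W$ have order at most $m$.
\end{lemma}

\begin{proof}
Put each vertex of $U$ in $W$ independently with probability $M^{-2}$. For each $q\ge1$ there are at most $n^{2q}$ sets of the form $Z=\{x\in U:|\sum_{i=1}^qA_{xy_i}|>\theta\}$ with $y_i\in U$ and $\theta\ge0$. If the constant $C_2$ is large enough, each of them violates
\[
|W\cap Z|\le C_2q+|Z|/M
\]
with probability at most $(e/M)^{C_2q}\le n^{-3q}$. So we can fix $W$ of the required order that satisfies all these inequalities.

Let $\emptyset\ne Y\subseteq U$, $h(x)=A(x,Y)/|Y|$ and $0<u\le1$. By Hoeffding's inequality, there are $y_1,\dots,y_q\in Y$, with $q=\lceil2u^{-2}\ln(3n)\rceil$, such that $|\frac1q\sum_iA_{xy_i}-h(x)|\le u$ for all $x$. Taking $\theta=2uq$ gives
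\[
|\{x\in W:|h(x)|>3u\}|\le O(L/u^2)+M^{-1}|\{x\in U:|h(x)|>u\}|.
\]
Truncate both sides at $m$ and integrate over $u$. For $X\subseteq W$ with $|X|\le m$, this yields
\begin{equation}\label{eq:S}
\sum_{x\in X}|A(x,Y)|\le O(|Y|\sqrt{mL})+\frac3M\max_{X'\subseteq U,\ |X'|\le2Mm}\ \sum_{x\in X'}|A(x,Y)|.
\end{equation}
If $|Y|\le2Mm$, then the maximum is $O(bM^2m^2)$ by~\eqref{eq:P}, and so $|A(X,Y)|=O(Mm^{3/2}\sqrt L)$. Now let $Y\subseteq W$ with $|Y|\le m$. Split $X'$ according to the sign of $A(x,Y)$, and apply the bound just proved with the two sides interchanged. This shows that the maximum in~\eqref{eq:S} is $O(Mm^{3/2}\sqrt L)$, and the lemma follows.
\end{proof}

Fix $\delta>0$, sufficiently small in terms of $\eta$. From now on, $o(1)$ terms may depend on $\delta$, but implied constants do not. For a probability measure $\mu$ define
\[
d_\mu(y)=\sum_zA_{yz}\mu(z),\qquad T_\mu(y)=\sum_{z,z'}A_{yz}A_{zz'}A_{z'y}\mu(z)\mu(z').
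\]
Thus $T_\mu(y)=A^3(y,y)$ on $L^2(\mu)$.

\begin{lemma}\label{lem:reg}
There are a probability measure $\mu_0$ on $W$ with $\max\mu_0\le M/(8|W|)$, and numbers $\gamma=O(b)$ and $\tau=O(b/L)$, such that for $y$ with law $\mu_0$,
\[
\Exp|d_{\mu_0}(y)-\gamma|\le\delta b\qquad\text{and}\qquad\Exp|T_{\mu_0}(y)-\tau|\le\delta b/L.
\]
\end{lemma}

\begin{proof}
For flat measures $u_i,u_j,u_l$ consider the functions
\[
y\mapsto\frac1bA(y,u_j)\qquad\text{and}\qquad y\mapsto\frac Lb\sum_{z,z'}A_{yz}A_{zz'}A_{z'y}u_j(z)u_l(z').
\]
Both have norm $O(1)$ in $L^1(u_i)$. For the first this is~\eqref{eq:P}. On $L^2(\frac13(u_i+u_j+u_l))$, the second is the diagonal of $(L/b)ADAD'A$, for multiplication operators $D,D'$ of norm at most $3$. So the bound follows from~\eqref{eq:diag} and $\Sn3A^3=O(b/L)$. Denote the means of the two functions under $u_i$ by $\gamma_{ij}$ and $\tau_{ijl}$. They are symmetric and multilinear in the measures.

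Choose constants $r'\gg r\gg1/\delta$. Start with $u_1,\dots,u_{r'}$ all uniform on one subset of $W$ whose order is a power of $2$ exceeding $|W|/2$. Define the energy as the sum of all $\gamma_{ij}^2$ and $\tau_{ijl}^2$ with distinct indices. It is $O(r'^3)$ while the measures are flat. Suppose that, for some distinct $i,j,l$, one of the two functions is at $L^1(u_i)$-distance more than $\delta/3$ from its mean. Split the support of $u_i$ into two halves at a median of that function, and replace $u_i$ by the uniform measure on a random half. Every mean is preserved in expectation, and one of them moves by at least $\delta/6$. So one of the two halves raises the energy by at least $\delta^2/36$. This procedure stops after a number of steps bounded independently of $k$. For large $k$ the measures therefore stay below $M/(8|W|)$, and in particular remain flat.

By Ramsey's theorem for pairs and triples, there are $r$ indices on which all $\gamma_{ij}$ are within $\delta/3$ of one number $\gamma/b$, and all $\tau_{ijl}$ are within $\delta/3$ of one number $\tau L/b$. Let $\mu_0$ be the average of these $r$ measures. After the same normalisation, terms with distinct indices contribute at most $2\delta/3$ to each error in the statement, and the other terms contribute $O(1/r)$.
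\end{proof}

\subsection{The reweighting process}

\paragraph{Choosing between $G$ and $\overline G$.}
Complementation changes the signs of $A$, $\gamma$ and $\tau$. Write $u_+=\max\{u,0\}$ and $0^{-2}=\infty$. Since $(b-u)_+^{-2}+(b+u)_+^{-2}\ge2b^{-2}$ for all $u$, we may assume that
\[
\int_0^{2L}(b-\gamma-\tau s)_+^{-2}\,ds\ge2L/b^2=N.
\]
This says that the solution of $s'=(b-\gamma-\tau s)_+^2$ with $s(0)=0$ satisfies $s(N)\le2L$. For $1\le j\le N$ put
\[
\beta_j=(b-\gamma-\tau s(j-1))_+,\qquad s_j=\sum_{i\le j}\beta_i^2,\qquad b_j=\beta_j+\gamma+\tau s_{j-1},
\]
with $s_0=0$. On $[0,N]$ the derivative $s'$ is monotone and $O(b^2)$, so $s_j=s(j)+O(b^2)$. Hence
\begin{equation}\label{eq:beta}
0\le\beta_j=O(b),\qquad s_N\le2L+o(1),\qquad b_j\ge(1-o(1))b.
\end{equation}

\paragraph{Definition of the process.}
We work on the support of $\mu_0$. Given $\mu_j$, let
\[
F_j=\{y:\mu_j(y)>e^{(1+2\eta)L}\mu_0(y)\}.
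\]
In $L^2(\mu_j)$, let $P$ be the orthogonal projection onto the functions of mean zero, and $Q$ the one onto the functions of mean zero that vanish on $F_j$. Put $B_j=PAQ$ if $\mu_j(F_j)\le\frac12$, and $B_j=0$ otherwise. Sample $x_{j+1}$ from $\mu_j$ and set
\[
\mu_{j+1}(y)=\mu_j(y)\big(1+\beta_{j+1}B_j(x_{j+1},y)\big).
\]
When discussing this step we write $\beta=\beta_{j+1}$ and $B=B_j$, and operators act on $L^2(\mu_j)$.

The kernel $B$ vanishes for $y\in F_j$. Each nonzero column has the form $B(\cdot,y)=P(A(\cdot,y)-h)$, where $h=A1_{F_j^c}/\mu_j(F_j^c)$ is the average of the columns of $A$ outside $F_j$. So $|B|\le4$, and all rows and columns of $B$ have mean zero. It follows that each $\mu_j$ is a probability measure and that $\mu_j(y)$ is a martingale for each $y$. Moreover $\mu_j\le2e^{(1+2\eta)L}\mu_0\le1/(Mk)$, so $\mu_j$ is flat. By Lemma~\ref{lem:spec},
\begin{equation}\label{eq:B}
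\op B^2\le\Sn4B^2\le\Sn4A^2=O(b/L).
\end{equation}

Since $\|h\|_{\mu_j}\le2\op A=o(1)$, each column of $B$ has norm at most $1+o(1)$. By Taylor's theorem, one step multiplies the expectation of $\mu_j(y)^{1+\eta}$ by at most $\exp((1+o(1))\eta(1+\eta)\beta^2/2)$. Consequently
\[
\Exp\mu_j(F_j)\le e^{-\eta(1+2\eta)L}\,\Exp\sum_y\frac{\mu_j(y)^{1+\eta}}{\mu_0(y)^\eta}\le e^{-(\eta^2-o(1))L}=o(1).
\]
The projection $I-P$ has rank one, and $I-Q$ is multiplication by $1_{F_j}$ plus a projection of rank one. So in both cases of the definition, $\Sn2{B-A}\le2\op A+\sqrt{2\mu_j(F_j)}$. Thus, uniformly in $j$,
\begin{equation}\label{eq:BA}
\Exp\Sn2{B_j-A}=o(1).
\end{equation}

\begin{lemma}\label{lem:deg}
We have $\displaystyle\sum_{i=1}^N\Exp\Big(bN-\sum_{j=1}^NA_{x_ix_j}\Big)_+\le(3\delta+o(1))bN^2$.
\end{lemma}

\begin{proof}
Write $d_j=d_{\mu_j}$ and $T_j=T_{\mu_j}$, and let $\mathcal F_j$ be generated by $x_1,\dots,x_j$. Sample one more vertex $y^*$ from $\mu_N$. By the martingale property, its law given $\mathcal F_j$ is $\mu_j$. By Bayes' rule, the law of $x_{j+1}$ given $\mathcal F_j$ and $y^*$ is $\mu_j(x)(1+\beta B(x,y^*))$. So for any kernel $H_j$ determined by $\mathcal F_j$,
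\begin{equation}\label{eq:drift}
\Exp\big(H_j(x_{j+1},y^*)\mid\mathcal F_j,y^*\big)=\sum_x\mu_j(x)H_j(x,y^*)+\beta(B^*H_j)(y^*,y^*).
\end{equation}
Call this the {\em drift} of the increment $H_j(x_{j+1},y^*)$. A sum of such increments differs from the sum of their drifts by a martingale of variance at most $2\sum_j\Exp\Sn2{H_j}^2$. We estimate diagonal entries at $y^*$ by~\eqref{eq:diag}, conditionally on $\mathcal F_j$.

\medskip\noindent{\em Triangle densities.}
The increment of $T_j(y^*)$ has kernel $H_j=2\beta BH+\beta^2\Xi$, where
\[
H(z,y)=A_{zy}A^2(z,y),\qquad\Xi(x,y)=A(g,g)\ \text{ with }\ g(z)=\mu_j(z)B(x,z)A_{zy}.
\]
Here $\Sn2H\le\Sn4A^2=O(b)$, and $|\Xi|=O(b)$ by~\eqref{eq:P}. So $\Sn2{H_j}^2=O(b^5)$ by~\eqref{eq:B}. Put $H'(z,z')=A_{zz'}(B^*B)(z,z')$, so that $\Sn2{H'}=O(b)$. By~\eqref{eq:drift}, the drift is
\[
2\beta^2(B^*BH)(y^*,y^*)+\beta^2(AH'A)(y^*,y^*)+O(\beta^3b).
\]
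By H\"older's inequality, $B^*BH$ and $AH'A$ have $S_1$ norm $O(b^2)$. So the drift has expected modulus $O(b^4)$. Since $Nb^2=2L$, we get $\Exp|T_j(y^*)-T_0(y^*)|=O(Lb^2+\sqrt{Lb^3})=o(b/L)$. By Lemma~\ref{lem:reg},
\begin{equation}\label{eq:T}
\Exp|T_j(y^*)-\tau|\le(\delta+o(1))b/L.
\end{equation}

\medskip\noindent{\em Weighted degrees.}
The increment of $d_j(y^*)$ has kernel $\beta BA$ and drift $\beta^2(B^*BA)(y^*,y^*)$. By~\eqref{eq:B}, the martingale part has variance $O(Nb^4/L^2)=o(b^2)$. By H\"older's inequality, \eqref{eq:B} and~\eqref{eq:BA},
\[
\Exp\Sn1{B^*BA-A^3}\le2\,\Exp\big(\Sn2{B-A}\Sn4A^2\big)=o(b/L).
\]
So the drift is $\beta^2T_j(y^*)$ up to an expected error $o(\beta^2b/L)$. Summing, and using Lemma~\ref{lem:reg}, \eqref{eq:beta} and~\eqref{eq:T}, we obtain
\begin{equation}\label{eq:d}
\Exp|d_j(y^*)-\gamma-\tau s_j|\le(3\delta+o(1))b.
\end{equation}

\medskip\noindent{\em Edges to earlier vertices.}
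We have $A^2(y,y)=1-\mu_j(y)$ and $\Sn2A\le1$. So~\eqref{eq:BA} implies
\begin{equation}\label{eq:one}
\Exp|(B^*A)(y^*,y^*)-1|=o(1)\qquad\text{and}\qquad\Exp|(BA)(y^*,y^*)-1|=o(1).
\end{equation}
The increment $A_{x_{j+1}y^*}$ has drift $d_j(y^*)+\beta(B^*A)(y^*,y^*)$. By~\eqref{eq:d} and~\eqref{eq:one}, this is $b_{j+1}$ up to an expected error $(3\delta+o(1))b$. The martingale part has variance at most $2N=o(b^2N^2)$. Since $(x_1,\dots,x_{i-1},y^*)$ has the same law as $(x_1,\dots,x_i)$, it follows that
\begin{equation}\label{eq:back}
\Exp\Big|\sum_{j<i}(A_{x_ix_j}-b_j)\Big|\le3\delta b(i-1)+o(bN).
\end{equation}

\medskip\noindent{\em Edges to later vertices.}
We have $d_i(x_i)=d_{i-1}(x_i)+\beta_i(B_{i-1}A)(x_i,x_i)$. The same equality of laws, with~\eqref{eq:d} and~\eqref{eq:one}, gives $\Exp|d_i(x_i)-b_i|\le(3\delta+o(1))b$. For $j\ge i$, the sequence $d_j(x_i)$ is an $(\mathcal F_j)$-martingale, whose next increment has conditional variance $\beta^2\|(BA)(\cdot,x_i)\|_{\mu_j}^2$. We bound these variances on average over $i$.

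By flatness, the probability that some vertex is sampled at least $m_0$ times is at most $n(N/(Mk))^{m_0}$. This is at most $k^{-2}$ for a suitable constant $m_0=m_0(\eta)$. Let $\hat\mu=\frac1N\sum_{i\le j}1_{x_i}$, and let $\hat A$ be $A$ viewed as an operator from $L^2(\hat\mu)$ to $L^2(\mu_j)$. If no vertex has been sampled $m_0$ times, then $\|\hat\mu\|_*=O(1)$, and Lemmas~\ref{lem:S4} and~\ref{lem:spec} give
\[
\Big(\frac1N\sum_{i\le j}\|(BA)(\cdot,x_i)\|_{\mu_j}^2\Big)^{1/2}=\Sn2{B\hat A}\le\op{A'}\Sn2{\hat A}+\Sn4{A''}\Sn4{\hat A}=O(b/L).
\]
The left side is always at most $1$, so its square has expectation $O(b^2/L^2)$. Summing over $j$,
\[
\frac1N\sum_i\max_{j\ge i}\Exp\big(d_j(x_i)-d_i(x_i)\big)^2=O(s_Nb^2/L^2)=o(b^2).
\]
Finally, $\sum_{j>i}(A_{x_ix_j}-d_{j-1}(x_i))$ is a sum of martingale differences with total variance at most $N$. Altogether,
\[
\sum_i\Exp\Big|\sum_{j>i}(A_{x_ix_j}-b_i)\Big|\le\sum_i3\delta b(N-i)+o(bN^2).
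\]
Together with~\eqref{eq:back} and the bound $b_j\ge(1-o(1))b$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Call an index $i$ bad if $\sum_jA_{x_ix_j}<(1-\eta)bN$ or if $x_i=x_j$ for some $j<i$. By Lemma~\ref{lem:deg} and flatness, the expected number of bad indices is at most $(3\delta/\eta+o(1))N$. Put $m=\lceil8\delta N/\eta\rceil$. We can fix an outcome in which the set $D_0$ of bad indices has at most $m$ elements and no vertex is sampled $m_0$ times.

Delete $D_0$. Then repeatedly delete any index $i$ for which the sum of $A_{x_ix_j}$ over the surviving indices $j$ is less than $(1-2\eta)bN$. Suppose that this second stage deletes at least $m$ indices, and let $D_1$ consist of the first $m$. Each of them had lost more than $\eta bN$ from its sum when it was deleted, so
\[
\eta bNm<\sum_{i\in D_1}\sum_{j\in D_0}A_{x_ix_j}+\frac12\sum_{i,j\in D_1}A_{x_ix_j}.
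\]
Each of $D_0$ and $D_1$ splits into at most $m_0$ classes that index distinct vertices of $W$. By Lemma~\ref{lem:sample}, the right side is $O(m^{3/2}\sqrt L)=O(\sqrt\delta)\,bNm$. This is impossible when $\delta$ is small enough in terms of $\eta$.

Hence at least $N-2m\ge k$ indices survive. They index distinct vertices, which form a set $S$ with $A(x,S)\ge(1-2\eta)bN$ for all $x\in S$. As $|S|\le N$, the set $S$ is $(1-2\eta)b$-biased, contrary to our assumption on $G$.
\end{proof}

\section{A weighted random graph construction}\label{sec:weighted}

The construction of Erd\H{o}s and Pach, as analysed in~\cite{KPPR}, has $z$ classes and edge probabilities that differ from $\frac12$ by as little as $z^{-\Theta(z)}$. These differences must dominate the random fluctuations, which limits $z$ to order $\ln k/\ln\ln k$. We show that exponentially small differences suffice.

\begin{proposition}\label{prop:weighted}
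For every integer $z$ with $1\le z\le\frac1{16}\log_2k$, there is a graph on $z\lfloor k/4\rfloor$ vertices with no $(-16^{-z}/8)$-biased set of order at least $k$.
\end{proposition}

\begin{proof}
Take disjoint classes $V_1,\dots,V_z$ of order $\lfloor k/4\rfloor$, with $n$ vertices in total. Join distinct vertices $x\in V_i$ and $y\in V_j$ independently with probability $\frac12(1+w_{ij})$, where
\[
w_{ij}=\begin{cases}16^{-i}&\text{if }i=j,\\-16^{-\max\{i,j\}}&\text{if }i\ne j.\end{cases}
\]
By Hoeffding's inequality, $A(X,Y)$ is more than $\frac52n^{3/2}$ from its mean with probability at most $2e^{-25n/16}<4^{-n}$. Fix a graph in which this happens for no pair $X,Y$.

Let $|X|=\ell\ge k$, and write $\ell_i=|X\cap V_i|$ and $m_j=\sum_iw_{ij}\ell_i$. Allowing for the zero diagonal of $A$, we have $|A(X\cap V_j,X)-\ell_jm_j|\le3n^{3/2}$. So if $\ell_j\ge4^{-z}\ell$, then the average of $A(x,X)$ over $x\in X\cap V_j$ differs from $m_j$ by at most
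\[
3(zk/4)^{3/2}4^z/\ell\le\tfrac38z^{3/2}4^zk^{-1/2}\ell\le\tfrac1816^{-z}\ell,
\]
using $3z^{3/2}\le4^z$ and $\sqrt k\ge256^z$. It therefore suffices to find, among the classes with $\ell_j\ge4^{-z}\ell$, one with $m_j\le-\frac1416^{-z}\ell$ and one with $m_j\ge\frac1416^{-z}\ell$.

First take the largest $j$ with $\ell_j\ge\ell/(4z)$, noting that $4z\le4^z$. Both $\ell_j$ and $\sum_{i>j}\ell_i$ are at most $\ell/4$, so
\[
m_j\le16^{-j}\Big(\ell_j-\sum_{i<j}\ell_i\Big)\le-\tfrac1416^{-z}\ell.
\]
Next take $j$ maximising $4^{-j}\ell_j$. Then $\ell_i\le4^{i-j}\ell_j$ for all $i$. This implies $\ell_j\ge\frac344^{j-z}\ell\ge4^{-z}\ell$, and also $|w_{ij}|\ell_i\le4^{-|i-j|}16^{-j}\ell_j$. Hence
\[
m_j\ge16^{-j}\ell_j\Big(1-2\sum_{d\ge1}4^{-d}\Big)=\tfrac1316^{-j}\ell_j\ge\tfrac1416^{-z}\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:range}]
Put $m=k$ in case~(a), and in both cases let $z=\lfloor\frac1{16}\log_2m\rfloor$. If $z\ge1$, then $2\eps\ge-2/m\ge-16^{-z}/8$, so Proposition~\ref{prop:weighted} gives $R_f(k)=\Omega(k\ln m)$. If $z=0$, the same bound follows from $R_f(k)\ge k$.

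The other term in~(a) is the random graph bound of~\cite{KPPR}, which we repeat to show that it is uniform in $\eps$. Let $n=\lfloor\frac k{2e}e^{\eps^2(k-1)}\rfloor$. By Hoeffding's inequality, the expected number of $2\eps$-biased sets of order at least $k$ in $G_{n,1/2}$ is at most
\[
\sum_{\ell\ge k}2(en/\ell)^\ell e^{-\eps^2\ell(\ell-1)}\le\sum_{\ell\ge k}2^{1-\ell}<1.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

The order of magnitude of both quasi-Ramsey numbers is now known from density $\frac14$ to slightly beyond $\frac12$. Further above $\frac12$, we know the order of magnitude of $\ln(R^*_t(k)/k)$. Two questions remain that we could not settle.
\begin{itemize}
\item Is $R^*_{f_\nu(k)}(k)=k^{\nu^2+1+o(1)}$ for fixed $\nu>0$? Our process cannot show this. It draws its last vertex from a distribution spread over more than $k$ candidates, most of which already have the required degree, and this is what costs a factor $k^{2\nu^2}$. A similar factor of $2$ in the exponent separates the known bounds for diagonal bipartite Ramsey numbers; see~\cite{Mub} for recent work.
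\item Does $R^*_t(k)\le ke^{(2+o(1))\eps^2k}$ hold for $t=(\frac12+\eps)(k-1)$ whenever $\eps\to0$ and $\eps^2k/\ln\ln k\to\infty$? Theorem~\ref{thm:main} proves this when $\eps^2k$ lies between a constant multiple of $\ln k$ and $k^{1/150}$.
\end{itemize}

\end{document}
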